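\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Linearly Many Interviews Suffice for Stable Matching\\ When Interests Are Aligned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the value of a match is revealed only by an interview. A matching is interim stable if every matched pair has interviewed and no pair blocks, with expected values standing in for values that were never revealed. Babaioff, Gil and Romm showed that a constant number of interviews per agent is enough when one side is ex-ante indifferent, and asked about more general markets. We show that indifference is not needed. We run Deferred Acceptance with interviews in a suitable order, and bound its expected number of interviews per match, in every many-to-one market, by the conflict of interest between the two sides, measured in units of interview noise. This quantity is bounded in standard models of vertical and horizontal differentiation. For example, if positions evaluate applicants by a common score plus noise of a fixed shape, then $O(1)$ interviews per match suffice, whatever the applicants' preferences are. No order of proposals improves the bound by more than a constant factor. We also study one-to-one markets in which each side agrees ex ante on a ranking, with priors of arbitrary shape. There the expected number of interviews is linear, as earlier simulations suggested. With high probability no agent attends more than $O(\log n)$ interviews, which is optimal and improves the $O(\log^2 n)$ bound of Ashlagi, Chen, Roghani and Saberi.
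\end{abstract}

\section{Introduction}

The theory of stable matching \cite{GS} takes preferences as given. In entry-level labor markets, such as the market for medical residents, preferences are largely formed in interviews, and interviews are expensive. A clearinghouse that also schedules the interviews would like to hold few of them, and still finish with a matching that no pair wants to abandon.

Interim stability \cite{ACRS,AASY} makes this goal precise. Agents judge the partners they have met by realized values, and all other partners by expected values. Ashlagi, Chen, Roghani and Saberi \cite{ACRS} reach an interim-stable matching with $O(\log^2 n)$ interviews per agent when both sides have public scores and interviews add i.i.d.\ symmetric noise. Babaioff, Gil and Romm \cite{BGR} obtain a \emph{constant} expected number of interviews per agent when at least one side is ex-ante indifferent among all of its potential partners. They ask whether a linear total is possible without indifference, and report simulations suggesting that it is when each side agrees ex ante on a ranking.

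Indifference helps for a simple reason: a position that has found one applicant it likes never needs another interview. Once applicants differ ex ante, this fails. A displaced applicant may look better than the current match of many positions, and she can set off a long chain of new interviews. We show that the total length of these chains is governed by how far the interests of the two sides are opposed. The amount of heterogeneity in the market plays no role by itself.

\subsection{Overview of the Results}

Let there be $n$ applicants and $m$ positions. Positions may have several seats, and $c$ denotes the smaller of $n$ and the total number of seats. Applicant $a_i$ has value $v_{i,j}$ for position $p_j$, with mean $V_{i,j}$. Position $p_j$ has value $u_{j,i}$ for $a_i$, with mean $U_{j,i}$. As in \cite{BGR}, values are independent, and each is equally likely to fall above or below its mean.

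Our first result places all utilities on a common \emph{scale}, by applying one nondecreasing function to each agent's values. The scale has \emph{resolution} $\rho$ if an interview raises the position's reading by at least one unit with probability at least $\rho$. It has \emph{conflict} $\kappa$ if the two readings of each pair differ by at most $\kappa$, up to a light tail (Definition~\ref{def:scale}). Every instance has such a scale.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} always returns an interim-stable matching. When it is run with a scale of resolution $\rho$ and conflict $\kappa$, its expected number of interviews is at most $(4+8\kappa/\rho)\,c$.
\end{theorem}

The freedom to choose the scale gives the theorem its range. Linear functions give the following.

\begin{corollary}\label{cor:add}
Suppose there are $\sigma,\rho,K>0$, $\theta,\Delta\ge 0$, and numbers $q_i,r_j$ such that every pair satisfies
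\[
|U_{j,i}-\theta V_{i,j}-q_i-r_j|\le \Delta,\qquad
\Pr[u_{j,i}\ge U_{j,i}+\sigma]\ge\rho,\qquad
\max\{\Var u_{j,i},\ \theta^2\Var v_{i,j}\}\le K^2\sigma^2 .
\]
Then an interim-stable matching can be reached with at most $\bigl(4+\frac{8\Delta}{\rho\sigma}+\frac{32K^2}{\rho^2}\bigr)c$ interviews in expectation.
\end{corollary}

For noise of a fixed shape, $\rho$ and $K$ are constants, and the bound is $O((1+\Delta/\sigma)c)$. It is therefore linear in each of the following markets, however small the noise is relative to the scores.
\begin{itemize}
\item \emph{Vertical differentiation on one side} ($\theta=0$). Positions value $a_i$ at a common score $q_i$, plus idiosyncratic terms no larger than a constant times the noise. The applicants' rankings and priors are arbitrary.
\item \emph{Vertical and horizontal differentiation on both sides.} Here $V_{i,j}=s_j+h_{i,j}$ and $U_{j,i}=q_i+\theta h_{i,j}$, and the two sides have comparable noise. The term $h_{i,j}$, which may stand for distance or fit, is arbitrary and can be of any size.
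\end{itemize}
Step functions give an ordinal statement, with no moment assumptions.

\begin{corollary}\label{cor:tier}
Suppose that the applicants are divided into ordered tiers, and that every position is ex-ante indifferent within a tier and strictly prefers earlier tiers. Suppose also that, for some integer $d\ge1$, a position's realized value for an applicant of tier $t$ always lies between its expected values for tiers $t+d$ and $t-d$ (a tier that does not exist imposes no bound). Then $(4+16d)\,c$ interviews suffice in expectation, whatever the applicants' priors are.
\end{corollary}

The case of a single tier is the one-sided indifference setting of \cite{BGR}. Their bound for it is $4m$, while ours scales with the short side of the market.

The proof of Theorem~\ref{thm:main} rests on a conservation law. The algorithm always advances the unmatched applicant whose reading is highest. This ensures that the applicants' readings in the final matching sum to no more than the readings at which the seats were first filled. Consequently, all that the positions gain during the run is paid for by the disagreement on just $2c$ pairs. The intermediate pairs in a rejection chain cancel, however long the chain is.

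Our second result makes no assumption about the shape of the noise. A single interview may move an agent from the top of a list to the bottom, or from the bottom to the top.

\begin{theorem}\label{thm:ordered}
Consider a one-to-one market with $n\le m$ in which each side agrees ex ante on the order of the other side. Run Algorithm~\ref{alg}, always advancing the unmatched applicant who is first in the common order. There are absolute constants $C,\gamma>0$ such that, for every applicant $a_i$ and every integer $\ell\ge1$,
\[
\Pr[\,a_i\text{ attends more than }17\ell\text{ interviews}\,]\le Ce^{-\gamma\ell}.
\]
In particular, the expected number of interviews is $O(n)$. Moreover, with probability at least $1-n^{-3}$, every agent on both sides attends $O(\log n)$ interviews.
\end{theorem}

For $n>m$, the sides exchange roles. In the absence of ties, the algorithm in Theorem~\ref{thm:ordered} is exactly the sequential algorithm of \cite{BGR}, so the theorem proves the linear bound that their simulations indicated. The setting also contains the model of \cite{ACRS}. There it lowers the total from $O(n\log^2 n)$ to $O(n)$, and the maximum load from $O(\log^2 n)$ to $O(\log n)$. Both new bounds are optimal up to constants.

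\subsection{Discussion and Open Problems}

These results fall short of the most general question in \cite{BGR}. For unrestricted instances $\kappa$ can be of order $n$, and Theorem~\ref{thm:main} then gives only the trivial quadratic bound. Proposition~\ref{prop:lower} shows that reordering proposals cannot help, so a subquadratic bound for all instances would need an algorithm that skips ahead of Deferred Acceptance. We do not know whether such a bound holds.

Our algorithm is sequential, and we prove nothing about the number of interview rounds. In particular, we do not know whether polylogarithmically many rounds suffice in the full setting of Theorem~\ref{thm:ordered}.

\subsection{Additional Related Work}

Our algorithm is the sequential algorithm of \cite{BGR} with a different rule for choosing the next applicant. Interleaving interviews with Deferred Acceptance, and choosing the order of proposals with care, goes back to \cite{ACRS}. The device of drawing each agent's interview outcomes in advance, used in Section~\ref{sec:ordered}, also appears in \cite{BGR}.

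Allman, Ashlagi, Saberi and Yu \cite{AASY} study non-adaptive signaling in random tiered markets. They obtain exact interim stability with polylogarithmically many signals per agent, and approximate stability with fewer. Our guarantees are exact, and they hold for each fixed profile of expected values. Ashlagi, Braverman, Kanoria and Shi \cite{ABKS} bound the communication needed to clear a market with separable utilities when agents know their own preferences. Rastegari et al.\ \cite{RCIL} and Drummond and Boutilier \cite{DB} minimize interviews when stability is judged by the agents' underlying true rankings.

Exactly aligned preferences, in which both sides rank pairs by one common score, are well studied \cite{ALMO,NY}. In that case it is well known that a stable matching can be found greedily, by scanning the pairs from best to worst. Our order of proposals extends that greedy order. Noise destroys exact alignment, so matches are broken and rejection chains arise. The bound on the total cost of these chains is our contribution.

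\paragraph{Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:aligned} presents the algorithm, Theorem~\ref{thm:main}, and the matching lower bound for orders of proposals. Section~\ref{sec:ordered} treats common rankings, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:model}

\subsection{Model}

We use the model of \cite{BGR}, with capacities added. The applicants are $a_1,\dots,a_n$ and the positions are $p_1,\dots,p_m$, with $n,m\ge 2$. Position $p_j$ has $c_j\ge1$ seats, and $c=\min\{n,\sum_j c_j\}$. The market is \emph{one-to-one} if every $c_j$ equals $1$.

The values $v_{i,j}$ and $u_{j,i}$ are independent, bounded, nonnegative random variables with known means $V_{i,j}$ and $U_{j,i}$. Each exceeds its mean with probability $1/2$ and falls below it with probability $1/2$. An \emph{interview} of $a_i$ with $p_j$ reveals both $v_{i,j}$ and $u_{j,i}$. Applicants prefer any position to being unmatched, and positions prefer any applicant to an empty seat.

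We say that \emph{each side agrees ex ante on the order of the other side} if $V_{i,1}\ge\dots\ge V_{i,m}$ for every $i$, and $U_{j,1}\ge\dots\ge U_{j,n}$ for every $j$.

\subsection{Matchings and Interim Stability}

A \emph{matching} $\mu$ is a set of applicant--position pairs in which each applicant appears at most once and each $p_j$ appears at most $c_j$ times. An agent's \emph{interim value} for a partner is the realized value if the two have interviewed, and the mean otherwise.

\begin{definition}[Interim Stability]
A pair $(a_i,p_j)\notin\mu$ \emph{blocks} $\mu$ if both of the following hold, according to interim values:
\begin{itemize}
\item $a_i$ is unmatched, or strictly prefers $p_j$ to her match;
\item $p_j$ has an empty seat, or strictly prefers $a_i$ to one of its applicants.
\end{itemize}
The matching is \emph{interim stable} if all of its pairs have interviewed and no pair blocks it.
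\end{definition}

\subsection{Common Scales}

\begin{definition}[Scale]\label{def:scale}
A \emph{scale} assigns a nondecreasing real function $\alpha_i$ to each applicant and a nondecreasing real function $\beta_j$ to each position. The two \emph{readings} of a pair $e=(a_i,p_j)$, and its \emph{gap}, are
\[
x_e=\alpha_i\bigl(\min\{v_{i,j},V_{i,j}\}\bigr),\qquad y_e=\beta_j(u_{j,i}),\qquad g_e=y_e-x_e .
\]
The scale has \emph{resolution} $\rho>0$ and \emph{conflict} $\kappa\ge0$ if every pair $e=(a_i,p_j)$ satisfies
\[
\Pr\bigl[\beta_j(u_{j,i})\ge\beta_j(U_{j,i})+1\bigr]\ge\rho
\qquad\text{and}\qquad
\E\bigl[(|g_e|-\kappa)^+\bigr]\le\rho/4 .
\]
\end{definition}

The functions $\alpha_i$ may be constant. In that case, the definition places no restriction on the applicants' priors. Every instance has a scale with $\rho=1/2$ and $\kappa=n/2$: take $\alpha_i\equiv0$ and $\beta_j(u)=|\{i:U_{j,i}<u\}|-n/2$.

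\section{Markets with Aligned Interests}\label{sec:aligned}

We present the algorithm in Section~\ref{sec:alg} and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. In Section~\ref{sec:lower} we show that the bound is tight for every order of proposals.

\subsection{The Highest-First Algorithm}\label{sec:alg}

Each applicant $a_i$ keeps the set $R_i$ of positions that have not rejected her. She also keeps a \emph{working value} $w_{i,j}$ for each position, equal to $V_{i,j}$ before their interview and to $\min\{v_{i,j},V_{i,j}\}$ after it. While $R_i\neq\emptyset$, her \emph{level} is $\alpha_i(\max_{p_j\in R_i}w_{i,j})$. Levels never increase, because $R_i$ only shrinks and working values only fall.

A position is \emph{full} if all of its seats are taken. Its \emph{cutoff} is then its lowest realized value for an applicant it holds. It is \emph{open to} a number $u$ if it is not full or if $u$ exceeds its cutoff. When $p_j$ \emph{rejects} $a_i$, it leaves $R_i$ and she is unmatched.

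\begin{algorithm}[ht]\caption{\textsc{Highest\_First}}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} the expected values, the capacities, and the functions $\alpha_1,\dots,\alpha_n$.
\State Start with the empty matching, with every $R_i$ containing all positions, and with $w_{i,j}=V_{i,j}$.
\While{some unmatched applicant $a_i$ has $R_i\ne\emptyset$}
  \State Select such an applicant $a_i$ of highest level.\label{line:select} \Comment{ties go to the smallest index}
  \State Select $p_j\in R_i$ with the largest $w_{i,j}$. \Comment{ties go to the smallest index}
  \If{$a_i$ and $p_j$ have not interviewed}
    \State \textbf{if} $p_j$ is not open to $U_{j,i}$ \textbf{then} $p_j$ rejects $a_i$, and the iteration ends.
    \State $a_i$ and $p_j$ interview; set $w_{i,j}\gets\min\{v_{i,j},V_{i,j}\}$.
    \State \textbf{if} $v_{i,j}<V_{i,j}$ \textbf{then} the iteration ends.
  \EndIf
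  \If{$p_j$ is open to $u_{j,i}$} \Comment{$a_i$ proposes to $p_j$}
    \State $p_j$ accepts $a_i$. If it was full, it rejects an applicant whose value equals its cutoff.
  \Else
    \State $p_j$ rejects $a_i$.
  \EndIf
\EndWhile
\State \Return the current matching $\mu$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stable}
For any rule of selecting the applicant in line~\ref{line:select}, Algorithm~\ref{alg} terminates with an interim-stable matching.
\end{lemma}

The proof is the usual argument for Deferred Acceptance, and appears in Appendix~\ref{app:aligned}.

\begin{remark}
The functions $\beta_j$ appear only in the analysis. In Corollary~\ref{cor:add}, the algorithm advances the applicant with the largest value of $\theta\max_{p_j\in R_i}w_{i,j}+q_i$. Suitable $\theta$ and $q$ can be fitted to the expected values by linear programming, so the algorithm never consults the shape of the priors.
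\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $N$ be the number of interviews. Call an accepted proposal a \emph{filling} if the position was not full, and a \emph{replacement} otherwise. Let $A$ be the set of pairs accepted in fillings. Seats never become empty again, so $|A|=|\mu|\le c$.

The proof has three steps. The first is the conservation law, and it is the only place where the order of proposals matters.

\begin{lemma}\label{lem:conserve}
In every run, $\sum_{e\in\mu}x_e\le\sum_{e\in A}x_e$.
\end{lemma}

The idea is that no seat is filled at a low level while an applicant of higher level is still looking. Hence, for every threshold, the applicants who finish above the threshold are no more numerous than the seats that were first filled above it.

Next, call an interview of $a_i$ with $p_j$ an \emph{upgrade} if $p_j$ is full at the time, $v_{i,j}>V_{i,j}$, and $\beta_j(u_{j,i})\ge\beta_j(U_{j,i})+1$. Let $S$ be the number of upgrades. Each upgrade raises the sum of the positions' readings by at least one. By Lemma~\ref{lem:conserve}, this gain can come only from the gaps of the first and last pairs.

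\begin{lemma}\label{lem:upgrades}
In every run, $S\le\sum_{e\in\mu}g_e-\sum_{e\in A}g_e$.
\end{lemma}

Finally, every interview has a fixed chance of filling a seat or of being an upgrade, and large gaps are rare among the interviewed pairs.

\begin{lemma}\label{lem:wald}
We have $\E N\le 2c+\frac{2}{\rho}\E S$. Moreover, if $Z$ is the set of pairs that interview, then $\E\sum_{e\in Z}(|g_e|-\kappa)^+\le\frac{\rho}{4}\E N$.
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:aligned}. We now combine them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stability is Lemma~\ref{lem:stable}. In Lemma~\ref{lem:upgrades}, pairs that belong to both $\mu$ and $A$ cancel. At most $2c$ pairs remain, and all of them are in $Z$. Therefore
\[
S\le 2\kappa c+\sum_{e\in Z}(|g_e|-\kappa)^+ .
\]
Taking expectations and applying both parts of Lemma~\ref{lem:wald} gives
\[
\E N\le 2c+\frac{2}{\rho}\Bigl(2\kappa c+\frac{\rho}{4}\E N\Bigr)=2c+\frac{4\kappa c}{\rho}+\frac12\E N .
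\]
Since $N\le nm$ is finite, rearranging yields $\E N\le(4+8\kappa/\rho)c$.
\end{proof}

Corollaries~\ref{cor:add} and~\ref{cor:tier} follow by exhibiting suitable scales (Appendix~\ref{app:cor}).

\subsection{Lower Bound for Every Order of Proposals}\label{sec:lower}

Theorem~\ref{thm:main} is linear in $\kappa$. No choice of the next applicant does better, even one that is adaptive and randomized.

\begin{proposition}\label{prop:lower}
For every $k\ge2$ and every positive multiple $n$ of $k+1$, there is a one-to-one instance with $n$ agents on each side that has the following properties. It admits a scale of resolution $1/2$ and conflict $k/2+1$. With any rule in line~\ref{line:select}, Algorithm~\ref{alg} holds at least $\frac{(k-1)^2}{k+1}\,n$ interviews on it.
\end{proposition}

The instance consists of copies of a cyclic market, of the kind that gives the classical worst case for Deferred Acceptance \cite{Knuth}. In each copy, every position prefers the applicants who rank it lower. The proof is in Appendix~\ref{app:lower}. The proposition concerns orders of proposals only, and is not a lower bound for arbitrary interview schedules.

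\section{Common Rankings with Arbitrary Priors}\label{sec:ordered}

Throughout this section the market is one-to-one, $n\le m$, and each side agrees ex ante on the order of the other side. We run Algorithm~\ref{alg} with $\alpha_i\equiv-i$. Realized values may now lie anywhere in an agent's list, so the conflict of this order is not bounded, and we need a different argument. We show that the run breaks into short segments, each of which is never revisited.

\subsection{Stages and Cuts}

No applicant is rejected by every position. Indeed, a position that has rejected someone stays filled, and the other $n-1$ applicants cannot fill $m\ge n$ positions. The run therefore splits into $n$ \emph{stages}. Stage $k$ begins when $a_k$ is first selected, and ends when $a_1,\dots,a_k$ are all matched.

Call an interview \emph{mutual} if both realized values exceed their means. A position interviews only when it is open to the applicant's expected value, so a mutual interview always leads to an acceptance.

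We generate the randomness as follows. For every integer $j\ge1$, draw an infinite sequence of independent pairs of fair signs. At the $t$-th interview of $p_j$, the $t$-th pair of signs determines whether each of the two values is above or below its mean. The values are then drawn from their priors, conditioned on those signs. This produces the correct distribution.

Let $T_j$ be the index of the first pair $(+,+)$ in the $j$-th sequence. The variables $T_j$ are independent, with $\Pr[T_j>t]=(3/4)^t$. They depend neither on the priors nor on the course of the run.

\begin{definition}[Cut]
An integer $k\ge0$ is a \emph{cut} if $T_j\le k-j+1$ for every $1\le j\le k$. In particular, $0$ is a cut.
\end{definition}

\subsection{Proof of Theorem~\ref{thm:ordered}}

By the end of stage $k$, at least $k-j+1$ applicants have reached $p_j$. If $k$ is a cut, this is enough for each of the first $k$ positions to have found an applicant whom no later arrival can challenge.

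\begin{lemma}\label{lem:cut}
Let $k\le n$ be a cut. At the end of stage $k$, the applicants $a_1,\dots,a_k$ occupy exactly the positions $p_1,\dots,p_k$. None of these agents takes part in any later interview, and their matches never change.
\end{lemma}

Cuts are the idle times of an infinite-server queue in which job $j$ arrives at time $j$ and has length $T_j-1$. They are therefore frequent.

\begin{lemma}\label{lem:frequent}
There are absolute constants $C_0,\gamma_0>0$ such that, for all integers $s\ge0$ and $\ell\ge1$, the interval $[s,s+\ell-1]$ contains no cut with probability at most $C_0e^{-\gamma_0\ell}$.
\end{lemma}

Between two cuts, only a few applicants are active. They cannot go far down their lists, since each position with $T_j=1$ that they reach becomes filled.

\begin{lemma}\label{lem:range}
There are absolute constants $C,\gamma>0$ such that, for all $i$ and all integers $\ell\ge1$, the probability that $a_i$ interviews with a position whose index is outside $(i-\ell,\,i+16\ell]$ is at most $Ce^{-\gamma\ell}$.
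\end{lemma}

These lemmas are proved in Appendix~\ref{app:ordered}.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
The interval in Lemma~\ref{lem:range} contains $17\ell$ integers, which gives the tail bound. Summing over $\ell$ shows that each applicant attends $O(1)$ interviews in expectation.

Now choose $\ell=O(\log n)$ with $Ce^{-\gamma\ell}\le n^{-4}$. With probability at least $1-n^{-3}$, every interview of a pair $(a_i,p_j)$ satisfies $-\ell<j-i\le16\ell$. In that event, no agent on either side attends more than $17\ell$ interviews.
\end{proof}

\begin{remark}
Every matched pair must interview, so $n$ interviews are necessary. A maximum load of $\Omega(\log n)$ is also necessary, as noted in \cite{ACRS}. To see this, take $n=m$, let all expected values be equal, and let $L=\lfloor\frac12\log_2 n\rfloor$. Give each agent a sequence of fair coins that decides which of its successive interviews disappoint it. With high probability, at least $\sqrt n/2$ agents on each side have $L$ disappointments at the start of their sequences. If nobody attends more than $L$ interviews, then for large $n$ one such applicant and one such position have not met. That pair blocks any matching of interviewed pairs.
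\end{remark}

\section{Conclusion}\label{sec:conclusion}

A linear number of interviews does not require ex-ante indifference. It is enough that the two sides' values agree up to the interview noise, after each agent's utility has been rescaled. This holds, in particular, when positions share a common score and interviews have regular noise, regardless of the applicants' preferences. It is also enough that each side agrees on a ranking, whatever the shape of the noise.

In both cases Deferred Acceptance achieves the bound, provided that proposals are made in the right order. Markets with strongly opposed interests are beyond the reach of any such order, and we leave them, together with the number of rounds, for future work.

\appendix

\section{Deferred Proofs from Section~\ref{sec:aligned}}\label{app:aligned}

\subsection{Proof of Lemma~\ref{lem:stable}}

Every iteration contains an interview, an acceptance, or a rejection. Each of these happens at most once per pair, so the algorithm terminates. A pair is matched only after it has interviewed. It remains to show that no pair $(a_i,p_j)\notin\mu$ blocks.

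Suppose first that $p_j$ rejected $a_i$. Immediately afterwards, $p_j$ is full, and its cutoff is at least its interim value for $a_i$. The pair never interviews later, so this interim value is final. Since $p_j$ stays full and its cutoff never falls, the pair does not block.

Suppose instead that $p_j\in R_i$ at the end. Then $a_i$ is matched, say to $p_{j'}$, since otherwise the loop would continue. When she proposed to $p_{j'}$ we had $w_{i,j'}\ge w_{i,j}$, and she has had no interview since.

If she had interviewed with $p_j$ and found $v_{i,j}>V_{i,j}$, she would have proposed to it at once. Then $p_j$ would either be her match or have rejected her, and neither is the case. So her interim value for $p_j$ equals $w_{i,j}$. As $w_{i,j}\le w_{i,j'}\le v_{i,j'}$, the pair does not block. \qed

\subsection{Proof of Lemma~\ref{lem:conserve}}

Suppose $a_i$ proposes to $p_j$ in some iteration, and let $e=(a_i,p_j)$. Her level at the start of that iteration is exactly $x_e$, because an interview that is followed by a proposal in the same iteration leaves $w_{i,j}$ unchanged. If she is accepted, her level remains $x_e$ for as long as she stays matched.

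Fix a real number $\lambda$. Let $t$ be the start of the first iteration in which the selected applicant has level below $\lambda$, or the end of the run if there is no such iteration. Every filling before time $t$ is made by a pair with $x_e\ge\lambda$. The number of applicants matched at time $t$ equals the number of these fillings, so it is at most $|\{e\in A:x_e\ge\lambda\}|$.

Now let $e\in\mu$ have $x_e\ge\lambda$, and let $a_i$ be its applicant. Levels never increase, so throughout the run her level is at least $\lambda$, and $R_i$ is nonempty. She must be matched at time $t$. Otherwise the loop would not have ended at $t$, nor would it have selected an applicant of lower level. Hence
\[
|\{e\in\mu:x_e\ge\lambda\}|\le|\{e\in A:x_e\ge\lambda\}|\qquad\text{for every }\lambda .
\]
Since $|\mu|=|A|$, the $r$-th largest value of $x_e$ in $\mu$ is at most the $r$-th largest in $A$, for every $r$. Summing over $r$ proves the lemma. \qed

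\subsection{Proof of Lemma~\ref{lem:upgrades}}

Follow the sum of $y_e$ over the current matching. A filling by a pair $e$ adds $y_e$ to it. A replacement of $e'$ by $e$ adds $y_e-y_{e'}$, which is nonnegative because $\beta_j$ is nondecreasing.

Consider an upgrade of $a_i$ at $p_j$, and let $z$ be the cutoff of $p_j$ just before it. The interview took place, so $U_{j,i}>z$. Since $\beta_j(u_{j,i})\ge\beta_j(U_{j,i})+1$, we also have $u_{j,i}>U_{j,i}$. Since $v_{i,j}>V_{i,j}$, the applicant proposes in the same iteration, and she is accepted. This replacement adds
\[
\beta_j(u_{j,i})-\beta_j(z)\ge\beta_j(u_{j,i})-\beta_j(U_{j,i})\ge1 .
\]
Distinct upgrades give distinct replacements. Therefore
\[
S\le\sum_{e\in\mu}y_e-\sum_{e\in A}y_e
=\Bigl(\sum_{e\in\mu}g_e-\sum_{e\in A}g_e\Bigr)+\Bigl(\sum_{e\in\mu}x_e-\sum_{e\in A}x_e\Bigr).
\]
The last bracket is nonpositive by Lemma~\ref{lem:conserve}. \qed

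\subsection{Proof of Lemma~\ref{lem:wald}}

Fix a pair $e=(a_i,p_j)$. Until $e$ interviews, the run depends only on the values of other pairs. Hence the event that $e$ interviews, and whether $p_j$ is full at that moment, are jointly independent of $(v_{i,j},u_{j,i})$.

Write $N=N_0+N_1$, where $N_0$ counts interviews at positions that are not full and $N_1$ counts the rest. An interview of the first kind leads to an immediate filling whenever $v_{i,j}>V_{i,j}$. Summing over pairs gives $\frac12\E N_0\le\E|A|\le c$.

An interview of the second kind is an upgrade with probability at least $\rho/2$, since $v_{i,j}$ and $u_{j,i}$ are independent. Summing over pairs gives $\frac\rho2\E N_1\le\E S$. Together these prove the first claim.

By the same independence,
\[
\E\sum_{e\in Z}(|g_e|-\kappa)^+=\sum_e\Pr[e\in Z]\;\E(|g_e|-\kappa)^+\le\frac\rho4\,\E N . \tag*{\qed}
\]

\subsection{Proofs of the Corollaries}\label{app:cor}

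\paragraph{Proof of Corollary~\ref{cor:add}.}
Take $\alpha_i(v)=(\theta v+q_i)/\sigma$ and $\beta_j(u)=(u-r_j)/\sigma$. The resolution condition holds with the given $\rho$. For a pair $e=(a_i,p_j)$, put
\[
\eta=\bigl(|u_{j,i}-U_{j,i}|+\theta\,|v_{i,j}-V_{i,j}|\bigr)/\sigma .
\]
Then $|g_e|\le\Delta/\sigma+\eta$, and $\E\eta^2\le4K^2$. For every $t>0$ we have $(\eta-t)^+\le\eta^2/(4t)$. Choosing $t=4K^2/\rho$ gives $\E(\eta-t)^+\le\rho/4$. The scale thus has conflict $\kappa=\Delta/\sigma+4K^2/\rho$, and Theorem~\ref{thm:main} gives the stated bound. \qed

\paragraph{Proof of Corollary~\ref{cor:tier}.}
Let there be $L$ tiers, and let $W_{j,1}>\dots>W_{j,L}$ be the expected values of $p_j$ for them. Take $\beta_j(u)=|\{t:W_{j,t}<u\}|$, and take $\alpha_i\equiv L-t$ for each applicant $a_i$ of tier $t$.

For such an applicant, $\beta_j(U_{j,i})=L-t$, and $u_{j,i}>U_{j,i}$ implies $\beta_j(u_{j,i})\ge L-t+1$. So the resolution is $1/2$. The assumption on realized values gives $|\beta_j(u_{j,i})-(L-t)|\le d$, so the conflict is $d$. Theorem~\ref{thm:main} gives $(4+16d)\,c$. \qed

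\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\paragraph{The instance.}
Split the market into $n/(k+1)$ groups. A group has applicants $a_0,\dots,a_{k-1},z$ and positions $p_0,\dots,p_{k-1},s$, with indices taken modulo $k$. For $0\le r\le k-1$, say that the pair $(a_i,p_{i+r})$ has \emph{depth} $r$. The expected values are as follows.
\begin{itemize}
\item In a pair of depth $r$, the applicant's expected value is $k+2-r$, and the position's is $r+2$.
\item Each $a_i$ has expected value $2$ for $s$.
\item Applicant $z$ has expected value $2$ for $p_0$, and $p_0$ has expected value $k+2$ for $z$.
\item All other expected values, including those across groups, equal $1$.
\end{itemize}
Every value is uniform within $1/3$ of its mean, so interviews preserve all strict ex-ante comparisons. The functions $\alpha_i\equiv0$ and $\beta_j(u)=|\{h\in\{1,\dots,k+2\}:h<u\}|-(k/2+1)$ form a scale of resolution $1/2$ and conflict $k/2+1$.

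\paragraph{The run.}
Say that an applicant \emph{approaches} a position when the pair is first selected. Each $a_i$ approaches $p_i,p_{i+1},\dots,p_{i+k-1},s$ in this order, and she moves on only after a rejection. Applicant $z$ approaches $p_0$ and is never rejected.

No applicant leaves her group. The first to do so would have been rejected by all $k+1$ positions of the group, and only $k$ other applicants are available to fill them. Thus $z$ ends at $p_0$, and some $a_i$ ends at $s$, having been rejected by all of $p_0,\dots,p_{k-1}$.

For $1\le j,r\le k-1$, let $t(j,r)$ be the first iteration in which $p_j$ is approached at depth at least $r$. A position $p_j$ with $j\ne0$ rejects an applicant of depth $r$ only after it has been approached at a greater depth. This has three consequences.
\begin{itemize}
\item The applicant who ends at $s$ was rejected at depth $k-1$, which only $p_0$ can do. Before that, $p_{k-1}$ rejected her at depth $k-2$. So $t(k-1,k-1)$ is finite.
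\item Let $j\ge2$. An applicant who approaches $p_j$ at depth $r'\ge r$ was earlier rejected by $p_{j-1}$ at depth $r'-1$. So $t(j-1,r)<t(j,r)$.
\item Let $r\ge2$. An applicant who approaches $p_1$ at depth $r'\ge r$ was earlier rejected by $p_{k-1}$ at depth $r'-2$. So $t(k-1,r-1)<t(1,r)$.
\end{itemize}
The $(k-1)^2$ times $t(j,r)$ are therefore finite and distinct. At time $t(j,r)$, the expected value of the approaching applicant exceeds the realized value of everyone who approached $p_j$ earlier, so an interview takes place. Each group thus holds at least $(k-1)^2$ interviews. \qed

\section{Deferred Proofs from Section~\ref{sec:ordered}}\label{app:ordered}

We use the following fact twice.

\medskip
\noindent\textbf{Order of interviews.} \emph{If $a_i$ interviews with $p_{j'}$ and $j<j'$, then $p_j$ has already interviewed her or rejected her.}

\medskip
\noindent Otherwise, when the pair $(a_i,p_{j'})$ was selected for the interview, we would have $p_j\in R_i$ and $w_{i,j}=V_{i,j}\ge V_{i,j'}=w_{i,j'}$. Since ties go to the smallest index, $p_{j'}$ would not have been selected.

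A position that rejects someone is filled, so it has held an interview. It follows that the positions that have held an interview always form an initial segment $p_1,\dots,p_z$.

\subsection{Proof of Lemma~\ref{lem:cut}}

The case $k=0$ is vacuous, so let $k\ge1$. Call $p_j$ \emph{closed} if, at the end of stage $k$, it holds an applicant whom it values at $U_{j,k}$ or more. We claim that every $p_j$ with $j\le k$ is closed.

Suppose that some such $p_j$ is not closed. Only applicants $a_i$ with $i\le k$ have been selected so far, and each of them has $U_{j,i}\ge U_{j,k}$. A mutual interview with one of them would have raised the cutoff of $p_j$ above $U_{j,i}$. A rejection of one of them without an interview would mean that the cutoff was already at least $U_{j,i}$. Cutoffs never fall, so neither has happened.

The positions $p_1,\dots,p_{j-1}$ hold at most $j-1$ applicants. Hence at least $k-j+1$ applicants are matched to positions of index $j$ or more. By the order of interviews, each of them has interviewed with $p_j$ or has been rejected by it. As $p_j$ has rejected nobody without an interview, all of them have interviewed with it.

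So $p_j$ has held at least $k-j+1$ interviews, none of them mutual. This means $T_j>k-j+1$, contradicting that $k$ is a cut. The claim follows.

In particular, $p_1,\dots,p_k$ are all filled, so they hold exactly $a_1,\dots,a_k$. For $i>k$ and $j\le k$ we have $U_{j,i}\le U_{j,k}$, so $p_j$ is never open to $U_{j,i}$. It therefore rejects every later applicant without an interview. Thus none of $a_1,\dots,a_k$ is ever displaced, and none of them is selected again. \qed

\subsection{Proof of Lemma~\ref{lem:frequent}}

Define
\[
D_k=\max\Bigl\{0,\ \max_{1\le j\le k}\bigl(T_j-1-(k-j)\bigr)\Bigr\},
\]
with $D_0=0$. Then $k$ is a cut exactly when $D_k=0$.

Let $T'_0,T'_1,\dots$ be independent copies of $T_1$, and put $D^*=\sup_{d\ge0}(T'_d-1-d)\ge0$. Then
\[
\Pr[D^*=0]=\prod_{t\ge1}\bigl(1-(3/4)^t\bigr)>0,
\qquad
\Pr[D^*\ge h]\le\sum_{d\ge0}(3/4)^{h+d}=4\,(3/4)^h
\]
for every integer $h\ge0$. Let $\psi(h)=e^{\gamma_0h}$ for $h>0$, and let $\psi(0)=0$. As $\gamma_0$ decreases to $0$, dominated convergence gives $\E\psi(D^*)\to\Pr[D^*>0]<1$. Fix $\gamma_0>0$ such that $\zeta:=\E\psi(D^*)<1$.

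Set $k_0=s$ and $k_{t+1}=k_t+D_{k_t}$, and let $\tau$ be the first $t$ with $D_{k_t}=0$. The variable $D_{k_0}$ is stochastically dominated by $D^*$.

For $t<\tau$, condition on the variables $T_j$ with $j\le k_t$, which determine $k_0,\dots,k_{t+1}$. Each of these indices satisfies $T_j-1-(k_{t+1}-j)\le0$. Hence $D_{k_{t+1}}$ is determined by the unexposed variables $T_j$ with $k_t<j\le k_{t+1}$, and it is conditionally dominated by $D^*$.

Since $\psi$ is nondecreasing, induction on $t$ gives
\[
\E\bigl[e^{\gamma_0(k_t-s)}\,\mathbf 1\{\tau\ge t\}\bigr]=\E\prod_{t'<t}\psi(D_{k_{t'}})\le\zeta^{\,t}.
\]
Thus $\tau$ is finite almost surely, and $\E\,e^{\gamma_0(k_\tau-s)}\le1/(1-\zeta)$.

The integer $k_\tau\ge s$ is a cut. If $[s,s+\ell-1]$ contains no cut, then $k_\tau-s\ge\ell$. By Markov's inequality, this has probability at most $e^{-\gamma_0\ell}/(1-\zeta)$. \qed

\subsection{Proof of Lemma~\ref{lem:range}}

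Consider the following three events.
\begin{enumerate}
\item The interval $[i-\ell,\,i-1]$ contains a cut. This is certain when $i\le\ell$, because $0$ is a cut.
\item The interval $[i,\,i+\ell-1]$ contains a cut.
\item At least $2\ell$ integers $j\in(i,\,i+16\ell]$ have $T_j=1$.
\end{enumerate}
By Lemma~\ref{lem:frequent}, each of the first two fails with probability at most $C_0e^{-\gamma_0\ell}$. The count in the third is binomial with mean $4\ell$, so by the Chernoff bound the third fails with probability at most $e^{-\ell/2}$. It suffices to show that when all three hold, $a_i$ interviews only with positions in $(i-\ell,\,i+16\ell]$.

Let $a$ be the largest cut below $i$. Let $b$ be the minimum of $n$ and the smallest cut that is at least $i$. Then $a\ge i-\ell$ and $b-a\le2\ell-1$.

By Lemma~\ref{lem:cut}, the positions $p_1,\dots,p_a$ never interview $a_i$. She also attends no interview after stage $b$, either by the same lemma or because the run ends there. At the end of stage $b$, exactly $b$ positions are filled, and these include $p_1,\dots,p_a$. So exactly $b-a\le2\ell-1$ positions of index greater than $a$ are filled.

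Suppose that $a_i$ interviews with a position of index greater than $i+16\ell$. The positions that have held an interview form an initial segment, so every position in $(i,\,i+16\ell]$ has held one by the end of stage $b$. For at least $2\ell$ of them, the first interview was mutual, so they are filled. All of them have index greater than $a$, which is a contradiction.

The lemma follows with $C=2C_0+1$ and $\gamma=\min\{\gamma_0,1/2\}$. \qed

\end{document}
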